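\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mom}{\langle |X|^p\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}

\begin{document}
\title[Optimal Dynamical Lower Bounds]{Optimal Quantum Dynamical Lower Bounds From Power-Law Bounds on Transfer Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the transfer matrices of a discrete one-dimensional Schr\"odinger operator grow at most like $n^\alpha$ at one energy, on a set of positive spectral measure, or at an eigenvalue. In each case we find the best possible lower bound for the growth exponent of the time-averaged $p$-th moment of the position operator, for all admissible $\alpha>0$ and all $p>0$. This improves the bounds of Damanik, S\"ut\H{o}, and Tcheremchantsev. We also prove lower bounds that hold at all large times, without averaging. They apply, for example, to the Fibonacci, Thue-Morse, and random dimer models.
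\end{abstract}

\maketitle

\section{Introduction}

Let
$$
(H\psi)(n)=\psi(n-1)+\psi(n+1)+V(n)\psi(n)
$$
act in $\ell^2(\Z)$, or in $\ell^2(\N)$ with $\psi(0)=0$. The potential $V$ is real and may be unbounded. Write $\psi(n,t)=(e^{-itH}\delta_1)(n)$, and let $\mu$ be the spectral measure of $\delta_1$. For $p>0$ we study the moments and their time averages,
$$
|X|^p(t)=\sum_n(1+|n|)^p|\psi(n,t)|^2,\qquad
\mom(T)=\frac2T\int_0^\infty e^{-2t/T}|X|^p(t)\,dt,
$$
through the exponents
$$
\beta_*(p)=\liminf_{t\to\infty}\frac{\log |X|^p(t)}{\log t},\qquad
\beta^-(p)=\liminf_{T\to\infty}\frac{\log\mom(T)}{\log T}.
$$
We have $0\le\beta_*(p)\le\beta^-(p)$. By Jensen's inequality, $\beta_*(p)/p$ and $\beta^-(p)/p$ are nondecreasing. Using the weight $|n|^p$ instead changes no positive exponent.

One way to bound $\beta^-(p)$ from below is through continuity properties of $\mu$ \cite{g,l,jl}. Another, due to Damanik and Tcheremchantsev \cite{dt1}, starts from a bound of order $n^\alpha$ on the transfer matrices and works even for point spectrum. Damanik, S\"ut\H{o}, and Tcheremchantsev \cite{dst} developed it into three criteria. The table compares their lower bounds for $\beta^-(p)$ with ours.
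$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c}
\text{power law at}&\text{\cite{dst}}&\text{Theorem \ref{main}}\\ \hline
\text{one energy}&\dfrac{p-1-4\alpha}{1+\alpha}&\dfrac{p-1-2\alpha}{1+\alpha}\\
\text{a set with }\mu(A)>0&\dfrac{p-3\alpha}{1+\alpha}&p\min\Big\{\dfrac1{1+\alpha},\,1-\dfrac{2\alpha}{p+1}\Big\}\\
\text{an eigenvalue}&\dfrac{p+1-2\alpha}{1+\alpha}&\min\Big\{p+1-2\alpha,\,\dfrac{2p}{1+2\alpha}\Big\}
\end{array}
$$
We prove that the positive part of each entry in the last column is optimal.

The closest later work is \cite{dt2}. It obtains $p/(1+\alpha)$ for $p\ge1+2\alpha$, and a related formula for smaller $p$, under an additional scaling hypothesis $\|u\|_L^2\ge(1+\gamma)\|u\|_{kL}^2$ on all solutions. Without that hypothesis, combining \cite[Theorem~2]{dt2} with \cite{dst} gives $p(p+1-2\alpha)/((p+1)(1+\alpha))$, which is smaller than our bound whenever it is positive. Sets of positive Lebesgue measure are treated in \cite{gkt}. Nakano and Xia \cite{nx} recently obtained $(p-3)/2$ for mosaic operators with bounded, uniformly positive values on the odd sites. This is the case $\alpha=1$ of our first bound for that class.

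The method of \cite{dt1,dst} bounds each value of the Green function from below. We instead bound its initial data from above by a sum over its tail. Pairing the resolvent with a polynomially bounded solution in this way was used by Hislop, Kirsch, and Krishna \cite{hkk}. We combine the idea with a Gronwall argument run inward from infinity. We also apply it directly in the time domain, to solutions and their energy derivatives, which gives lower bounds for $\beta_*$. Upper bounds without averaging are known \cite{dt3}, but we know of no earlier lower bounds for $\beta_*$ in models such as the Fibonacci Hamiltonian.

Section~\ref{two} contains the main theorem, and Section~\ref{three} the bound without averaging at a general energy. Optimality is stated in Section~\ref{four} and proved in Sections~\ref{five} and~\ref{six}. Section~\ref{seven} gives applications.

\section{Lower Bounds Derived From Power-Law Transfer Matrix Bounds}\label{two}

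For a sequence $\phi$ put $\Phi(n)=(\phi(n+1),\phi(n))^T$. The transfer matrix $T(n,m;z)$ maps $\Phi(m)$ to $\Phi(n)$ whenever $\phi$ solves the difference equation $H\phi=z\phi$. The main hypothesis on a real energy $E$ is
\begin{equation}\label{hyp}
\|T(n,m;E)\|\le C(1+|n|+|m|)^\alpha\quad\text{whenever } nm\ge0 .
\end{equation}
Let $v_E$ be the solution with $v_E(1)=0$, $v_E(2)=1$. Then \eqref{hyp} implies
\begin{equation}\label{weak}
\sum_{n=1}^L v_E(n)^2\le C'L^{1+2\alpha}\quad\text{for all }L\ge1 .
\end{equation}
We write $R(z)=(H-z)^{-1}$ and $F(z)=\langle\delta_1,R(z)\delta_1\rangle$.

\begin{theorem}\label{main}
Let $\alpha\ge0$ and $p>0$.\\[1mm]
{\rm (a)} Let $p>1+2\alpha$, let $T$ be large, and put $N=T^{1/(1+\alpha)}$. Suppose that \eqref{hyp} holds for all $E\in A$ and $|n|,|m|\le T\log^2T$. If $B$ is the $2/T$-neighborhood of $A$, then
$$
\mom(T)\ge c\,T N^{p-1-2\alpha}\int_B\big(1+|F(E+i/T)|^2\big)\,dE .
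$$
The constant $c>0$ and the threshold for $T$ depend only on $C,\alpha,p$.\\[1mm]
{\rm (b)} If \eqref{weak} holds, with $C'$ depending on $E$, on a set $A$ with $\mu(A)>0$, then
$$
\beta^-(p)\ge p\min\Big\{\frac1{1+\alpha},\,1-\frac{2\alpha}{p+1}\Big\}.
$$
{\rm (c)} If \eqref{hyp} holds at one energy, then
$$
\beta^-(p)\ge\frac{p-1-2\alpha}{1+\alpha}.
$$
{\rm (d)} If \eqref{weak} holds at an energy $E$ with $\mu(\{E\})>0$, then
$$
\beta^-(p)\ge\beta_*(p)\ge\min\Big\{p+1-2\alpha,\,\frac{2p}{1+2\alpha}\Big\}.
$$
\end{theorem}

\begin{proof}
Put $\eps=1/T$. We use the Parseval identity
\begin{equation}\label{pars}
\frac2T\int_0^\infty e^{-2t/T}|(e^{-itH}g)(n)|^2dt=\frac\eps\pi\int_\R|(R(E+i\eps)g)(n)|^2dE .
\end{equation}
The Dyson expansion in powers of the hopping term gives, for every $V$,
\begin{equation}\label{ball}
|\psi(n,t)|\le\sum_{j\ge|n-1|}\frac{(2t)^j}{j!}\le e^{6t-|n-1|}.
\end{equation}
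Let $\operatorname{Im}z=\eps$ and $\phi=R(z)\delta_1$. Integrating \eqref{ball} together with $|\psi|\le1$ gives $|\phi(n)|\le CTe^{-|n|/(12T)}$. Put $L=\lfloor T\log^2T\rfloor$. Polynomially weighted sums of $|\phi(n)|$ over $|n|\ge L$ are then smaller than every power of $1/T$.

(a) If $\operatorname{Re}z\in B$, choose $E\in A$ with $|z-E|\le3\eps$. For $n\ne1$,
$$
\Phi(n)=T(n,n-1;E)\Phi(n-1)+(z-E)\phi(n)e_1 .
$$
Solving from $L$ down to $m\ge1$, we find
$$
\Phi(m)=T(m,L;E)\Phi(L)-(z-E)\sum_{m<n\le L}\phi(n)\,T(m,n;E)e_1 ,
$$
and therefore
$$
\|\Phi(m)\|\le C_1\eps\sum_{m<n\le L}n^\alpha|\phi(n)|+O(T^{-1}).
$$
Choose $c_1>0$ so that $C_1\eps(c_1N)^{1+\alpha}\le1/2$. Take the maximum over $1\le m\le c_1N$. The terms with $n\le c_1N$ can be absorbed into the left side, so
$$
\|\Phi(1)\|\le2C_1\eps\sum_{c_1N<n\le L}n^\alpha|\phi(n)|+O(T^{-1}).
$$
On $\Z$, the same argument on the left half-line bounds $\|\Phi(0)\|$. On $\N$ we have $\phi(0)=0$.

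Now $\phi(1)=F(z)$ and $\phi(0)+\phi(2)+(V(1)-z)\phi(1)=1$, and $|V(1)-z|$ is bounded by \eqref{hyp}. Hence
$$
1+|F(z)|\le C\eps\sum_{|n|>c_1N}|n|^\alpha|\phi(n)| .
$$
By the Cauchy-Schwarz inequality,
$$
1+|F(z)|^2\le C\eps^2N^{1+2\alpha-p}\sum_n|n|^p|\phi(n)|^2 .
$$
Integrate over $B$ and use \eqref{pars}.

(b) After shrinking $A$, we may assume that it is bounded and that $C'$ is uniform. Let $B$, $z$, $E$ be as above. Summation by parts gives
$$
F(z)=(z-E)\sum_{n\ge2}v_E(n)\phi(n).
$$
Since $\operatorname{Im}F(z)\ge c\eps$, the terms with $n>L$ can be absorbed into the left side. For $p\le1+2\alpha$, dyadic summation of \eqref{weak} gives
\begin{equation}\label{dyad}
\sum_{n=1}^Lv_E(n)^2n^{-p}\le CL^{1+2\alpha-p}\log L .
\end{equation}
The Cauchy-Schwarz inequality and \eqref{pars} now yield
\begin{equation}\label{gI}
\mom(T)\ge g(T)\,\eps\int_B(\operatorname{Im}F(E+i\eps))^2dE,\qquad g(T)=T^{p+1-2\alpha-o(1)},
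\end{equation}
even with the weight $|n|^p$. Theorem~2 of \cite{dt2} states that if $\mu(A)>0$ and the inequality in \eqref{gI} holds with a positive function $g$, then $\mom(T)\ge c\,g(T)^{p/(p+1)}$. This proves (b) for $p\le1+2\alpha$. At $p=1+2\alpha$ the bound equals $p/(1+\alpha)$, and monotonicity of $\beta^-(p)/p$ covers larger $p$.

(c) For $p>1+2\alpha$, apply (a) with $A$ a single point. For other $p$ the claim is trivial.

(d) Sum by parts in the Schr\"odinger equation. The boundary terms at infinity vanish by \eqref{ball}, and we obtain
$$
e^{iEt}\sum_{n\ge2}v_E(n)\psi(n,t)=-i\int_0^te^{iEs}\psi(1,s)\,ds=-it\big(\mu(\{E\})+o(1)\big).
$$
The last equality follows from the spectral theorem and dominated convergence. The terms with $n>12t$ are negligible. Thus \eqref{dyad} gives $t^2\le Ct^{1+2\alpha-p}(\log t)\,|X|^p(t)$ for $p\le1+2\alpha$. Monotonicity of $\beta_*(p)/p$ again covers larger $p$.
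\end{proof}

\noindent\textit{Remark.} For a fixed set $A$, part (a) gains a factor $N^{2\alpha}$ over \cite[Theorem~1(a)]{dst}. If $A$ depends on $T$, the hypotheses differ, since ours extends to a larger length. Parts (b) and (d) need only one solution on one half-line.

\section{A Lower Bound Without Time Averaging}\label{three}

Let $u(n,z)$ be the solution with $u(0,z)=0$, $u(1,z)=1$.

\begin{theorem}\label{noav}
Suppose that \eqref{hyp} holds at one energy $E$. For $k=0,1,\dots$ put $p_k=1+2\alpha+2k(1+\alpha)$. Then, for all $p>0$ and all $k$,
\begin{equation}\label{nb}
\beta_*(p)\ge\min\{2k+p-p_k,\ 2kp/p_k\}.
\end{equation}
In particular, $\beta_*(p)\ge(p-1-2\alpha)/(1+\alpha)$ for $p=p_k$, and for all $p$ if $\alpha=0$. In general this inequality holds up to an error $O(1/p)$, and
$$
\beta_*(p)\ge\frac{p-1-4\alpha}{1+\alpha}\quad\text{for all }p>0 .
$$
\end{theorem}

\begin{proof}
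Let $u_k(n)=\partial_z^ku(n,E)/k!$ and $u_{-1}=0$. Then $(H-E)u_k=u_{k-1}$ as a difference equation, and $u_k(0)=u_k(1)=0$ for $k\ge1$. Variation of constants and \eqref{hyp} give, by induction,
$$
|u_k(n)|\le C_k(1+|n|)^{\alpha+k(1+\alpha)} .
$$
By \eqref{ball} and summation by parts, the functions $s_k(t)=e^{iEt}\sum_nu_k(n)\psi(n,t)$ satisfy $s_k'=-is_{k-1}$ and $s_k(0)=\delta_{k0}$. Hence $s_k(t)=(-it)^k/k!$. Discarding the terms with $|n|>12t$, we get for large $t$
$$
t^{2k}\le C\,|X|^p(t)\sum_{|n|\le12t}(1+|n|)^{p_k-1-p}.
$$
This proves \eqref{nb} for $p\le p_k$. Monotonicity of $\beta_*(p)/p$ proves it for $p\ge p_k$.

Put $\ell(p)=(p-1-2\alpha)/(1+\alpha)$, so that $\ell(p_k)=2k$, and let $p_k\le p\le p_{k+1}$. The bound with index $k$ falls short of $\ell(p)$ by at most $2(1+2\alpha)/p_k$, and also by at most $(p-p_k)/(1+\alpha)$. The bound with index $k+1$ falls short by $(p_{k+1}-p)\alpha/(1+\alpha)$. Since $p-p_k\le2\alpha$ or $p_{k+1}-p\le2$, the remaining claims follow.
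\end{proof}

\section{Optimality of the Bounds}\label{four}

\begin{theorem}\label{opt}
Let $\alpha,p,\eta>0$. Choose one of parts {\rm (b), (c), (d)} of Theorem~\ref{main}, with $\alpha>1/2$ in part {\rm (d)}, and let $\beta_0$ be the positive part of its bound. There is a potential on $\N$ that satisfies the hypothesis of that part, with \eqref{hyp} in place of \eqref{weak}, and has
$$
\beta^-(p)\le\beta_0+\eta .
$$
The potential can be taken bounded, except possibly in part {\rm (b)} when $2\alpha-1<p<1+2\alpha$.
\end{theorem}

The restriction in (d) is necessary, because the Wronskian rules out an eigenvalue under \eqref{hyp} when $\alpha\le1/2$. The theorem also shows that Theorem~\ref{noav} is optimal at every $p_k$ when $\alpha>0$. We do not know whether the loss between the points $p_k$ is necessary, or whether bounded examples exist in the excepted range.

The proof uses three lemmas. We work on $\N$, with $z=E+i/T$ and $\phi=R(z)\delta_1$. Put
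$$
S(n)=\sum_{m>n}|\phi(m)|^2,\qquad P(n,T)=\frac1{\pi T}\int_\R S(n)\,dE .
$$
By \eqref{pars}, $P(n,T)$ is the averaged probability of being beyond $n$. We say that $z$ is \emph{stopped by} $L$ if $S(L)\le e^{-(\log T)^{3/2}}S(0)$. Such $z$ contribute at most $e^{-(\log T)^{3/2}}$ to $P(L,T)$. Together with \eqref{ball}, this makes their contribution to the moments beyond $L$ negligible.

A \emph{word} is a finite string of potential values. Its \emph{matrix} is the transfer matrix across it, and its \emph{discriminant} is the trace of that matrix. The first lemma uses Gordon's argument \cite{go}.

\begin{lemma}\label{stop}
Suppose that $V$ consists, on $(n_0,n_1]$ with $n_0\ge1$, of $2r$ copies of a word whose matrix at $z$ has eigenvalues $\zeta^{\pm1}$, $|\zeta|\ge1$. With $\bar n=(n_0+n_1)/2$,
\begin{equation}\label{gordon}
\Phi(n_0)+\Phi(n_1)=(\zeta^r+\zeta^{-r})\Phi(\bar n).
\end{equation}
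If $|\zeta|^r\ge2$, then
\begin{equation}\label{flux}
S(n_1)\le4T|\zeta|^{-2r}\big(\|\Phi(n_0)\|^2+\|\Phi(n_1)\|^2\big).
\end{equation}
In particular, $z$ is stopped by $n_1$ if $r\log|\zeta|\ge c\log^2T$ and $T$ is large.
\end{lemma}

\begin{proof}
Equation \eqref{gordon} is the Cayley-Hamilton theorem. Green's formula gives $S(\bar n)=T|\operatorname{Im}\phi(\bar n+1)\overline{\phi(\bar n)}|\le T\|\Phi(\bar n)\|^2$, and \eqref{flux} follows.
\end{proof}

Let $G_z(\cdot,m)$ be the solution with values $0$ at $m$ and $1$ at $m+1$. The entries of transfer matrices are values of $\pm G_z$. Let $\chi_L$ be the indicator of $[1,L]$. We write $\|\cdot\|_L$ and $\langle\cdot,\cdot\rangle_L$ for the norm and inner product on $[1,L]$, and $\|\cdot\|_{>L}$ for the norm on $(L,\infty)$. The next lemma is a weighted form of the Volterra estimate in \cite{jl,kkl}.

\begin{lemma}\label{volt}
Let $E'\in\R$ and $|u(n,E')|\le f(n)$. Suppose that $|G_{E'}(n,m)|\le h(n)f(m)$ for all $0\le m<n\le L$, or that $|G_{E'}(n,m)|\le f(n)h(m)$ for all such $m,n$. Put $\tau=\sum_{n=1}^Lf(n)h(n)$. For any complex $z$ with $|z-E'|\tau\le1/2$, the kernel $G_z$ obeys the same bound with a factor $2$, and
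$$
|\langle u(E'),u(z)-u(E')\rangle_L|\le2|z-E'|\,\tau\,\|f\|_L^2 .
$$
\end{lemma}

\begin{proof}
Regard $G=G_{E'}$ as a strictly lower triangular matrix. Variation of constants gives $G_z=\sum_{l\ge0}(z-E')^lG^{l+1}$ and $u(z)=\sum_{l\ge0}(z-E')^lG^lu(E')$. The matrix $G^l$ obeys the bound for $G$ with a factor $\tau^{l-1}$. Hence $|\langle u(E'),G^lu(E')\rangle_L|\le\tau^l\|f\|_L^2$. Now sum the series.
\end{proof}

\begin{lemma}\label{test}
Let $u_j=u(\cdot,E_j)$ for finitely many real $E_j$, and let $L\le L'$. Suppose that every $z=E+i/T$ either is stopped by $L'$ or satisfies $|\langle u_j,u(z)\rangle_L|\ge\frac12\|u_j\|_L^2$ for some $j$. Then
$$
P(L',T)\le e^{-(\log T)^{3/2}}+16\sum_j\min\Big\{\frac1{\|u_j\|_L^2},\,\frac{\|u_j\|_{>L}^2}{\|u_j\|_L^4}\Big\}.
$$
\end{lemma}

\begin{proof}
Put $g_j=\chi_Lu_j/\|u_j\|_L^2$. The Green function equals $u(m,z)\phi(n)$ for $m\le n$, so $(R(z)g_j)(n)=\langle g_j,u(z)\rangle\phi(n)$ for $n>L$. By \eqref{pars}, the $z$ that are not stopped contribute at most $4\sum_j\sup_t\|e^{-itH}g_j\|_{>L}^2$. Each supremum is at most $\|u_j\|_L^{-2}$. If $u_j\in\ell^2$, then
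$$
e^{-itH}\chi_Lu_j=e^{-itE_j}u_j-e^{-itH}(1-\chi_L)u_j ,
$$
which gives the other bound.
\end{proof}

\section{Examples With One Exceptional Energy}\label{five}

We now prove Theorem~\ref{opt} for parts (c) and (d). Fix $\gamma\ge0$ and $\sigma>0$. At energy zero, the words $0$, $(y,0)$, and $\mathsf d_y=(y,1/y,y)$ have the matrices
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad-\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad\begin{pmatrix}y&0\\0&1/y\end{pmatrix}.
$$
For $k\ge2$ put $s=\lceil\sigma k\rceil$ and $b=2^s$. For each power of two $\ell\in[k,2^k]$, let $\mathsf c_\ell=\mathsf d_2^{\,s}\,0^{\ell+1}$. Its matrix is $\pm J\operatorname{diag}(b,1/b)$, whose square is $-I$. Define
$$
W_k=(3,0)^{2k^3}(-3,0)^{2k^3}\Big(\prod_\ell\mathsf c_\ell^{\,4k^2}\Big)\mathsf d_{2^\gamma},\qquad V=W_2W_3W_4\cdots .
$$
This potential is bounded. The word $W_k$ has matrix $\operatorname{diag}(2^\gamma,2^{-\gamma})$ and ends at a site $L_k\asymp k^22^k$.

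Let $w_1,w_2$ be the zero-energy solutions with initial vectors $e_1,e_2$. Along a pair $\mathsf c_\ell\mathsf c_\ell$, the vector $e_1$ grows by the factor $b$, keeps this size for $\ell$ sites, and shrinks back. The vector $e_2$ shrinks and grows back. Writing $\lesssim$ for inequality up to a power of the logarithm of the largest length involved, we obtain
$$
|w_1(n)|\lesssim n^{\gamma+\sigma},\qquad|w_2(n)|\lesssim n^{-\gamma},\qquad L^{1+2\gamma+2\sigma}\lesssim\|w_1\|_L^2 .
$$
Since $G_0(n,m)=\pm(w_1(n)w_2(m)-w_2(n)w_1(m))$, it follows that
\begin{equation}\label{G0}
|G_0(n,m)|\le h_1(n)h_2(m)\quad(m<n),
\end{equation}
where $h_1(n)$ and $h_2(n)$ are $(1+n)^{\gamma+\sigma}$ and $(1+n)^{-\gamma}$ times $C\log^C(2+n)$. Thus \eqref{hyp} holds at zero for every $\alpha>\gamma+\sigma$.

\begin{lemma}\label{block}
Fix $\delta>0$. If $T$ is large and $\delta\log T\le k\le\delta^{-1}\log T$, then every $z=E+i/T$ with $|z|\ge12\cdot2^{-k(1+\sigma)}$ is stopped by $L_k$.
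\end{lemma}

\begin{proof}
Let $D$ be the discriminant of $\mathsf c_\ell$, so that $D(0)=0$. Let $(y_1(n),y_2(n))$ be the second row of the zero-energy matrix of the first $n$ letters. Differentiating the matrix product gives
$$
D'(0)=\pm\sum_n\big(b^{-1}y_1(n)^2+b\,y_2(n)^2\big).
$$
On every second site of $0^{\ell+1}$ we have $|y_1|=b$. Hence $|D'(0)|\ge b\ell/2$.

The word has length $O(\ell)$. If it is cut into $l+1$ pieces, the product of the norms of their zero-energy matrices is at most $C^{l+1}b$. So the term of order $l$ in the expansion of $D(z)$ is at most $Cb(C\ell|z|)^l$. It follows that
$$
|D(z)|\ge b\ell|z|/4\ge3\quad\text{for }12/(b\ell)\le|z|\le c/\ell .
$$
For large $k$ these ranges overlap and cover $12\cdot2^{-k}/b\le|z|\le c/(2k)$. There Lemma~\ref{stop} applies with $|\zeta|\ge2$ and $r=2k^2$.

If $|z|>c/(2k)$, then $|E|\ge c/(4k)$. The words $(\pm3,0)$ have discriminants $z(z\mp3)-2$. One of them has modulus at least $2+c'/k$ at $E$, and hence also at $z$, because its zeros are real. Lemma~\ref{stop} applies with $r=k^3$.
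\end{proof}

For part (c), take $\gamma=0$, so that $u(\cdot,0)=w_1$. Let $k$ be as in Lemma~\ref{block}, and put $L=2^{(1-\delta)k}$. By \eqref{G0}, Lemma~\ref{volt} applies with $f=h_1$, $h=h_2$, and $\tau\lesssim L^{1+\sigma}$. If $z$ is not stopped by $L_k$, then $|z|\tau\lesssim2^{-\delta k}$, while $\|f\|_L^2\lesssim\|u(\cdot,0)\|_L^2$. Lemma~\ref{test} therefore gives
$$
P(L_k,T)\lesssim L^{-1-2\sigma}.
$$
Once $2^{k(1+\sigma)}\ge12T$, every $z$ is stopped. Summing over $k$ and letting $\delta\to0$, we find
$$
\beta^-(p)\le\frac{(p-1-2\sigma)_+}{1+\sigma}.
$$
Now take $\sigma<\alpha$ close to $\alpha$.

For part (d), take $\gamma>1/2$ and put one additional $0$ in front of $V$. Then $u(\cdot,0)$ is a shift of $w_2\in\ell^2$, so $\mu(\{0\})>0$. The same argument, with $f=h_2$, $h=h_1$, and the second bound in Lemma~\ref{test}, gives $P(L_k,T)\lesssim L^{1-2\gamma}$. Hence
$$
\beta^-(p)\le\frac{(p+1-2\gamma)_+}{1+\sigma}.
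$$
Let $(\gamma,\sigma)$ tend to $(\alpha,0)$ or to $(\frac12,\alpha-\frac12)$, keeping $\gamma+\sigma<\alpha$. The limits are $(p+1-2\alpha)_+$ and $2p/(1+2\alpha)$, as required. The first choice also settles part (b) for $p\le2\alpha-1$.

\section{Examples With a Set of Positive Spectral Measure}\label{six}

It remains to treat part (b) for $p>2\alpha-1$. We use a category argument in the spirit of \cite{s}. Put
$$
A(V)=\{E\in(-1,1):\|T(n,m;E)\|<2(1+n+m)^\alpha\text{ for all }n,m\ge0\}.
$$
Free transfer matrices have norm at most $\sqrt3$ on $[-1,1]$. So if $V$ is finitely supported, only finitely many of these conditions matter, and $A(V)$ is open.

Let $\mathcal X_0$ be the set of finitely supported $V$ with $\mu_V(A(V))>1/2$. When $p\ge1+2\alpha$, we allow only the values $0$ and $\lambda$, for a large $\lambda$ chosen below. The zero potential belongs to $\mathcal X_0$. Let $\mathcal X$ be the closure of $\mathcal X_0$ under pointwise convergence; it is completely metrizable.

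Pointwise convergence of potentials implies strong resolvent convergence, and hence weak convergence of $\mu_V$. Fix $V\in\mathcal X$ and $L$. The compact set of $E\in[-1,1]$ satisfying the non-strict inequalities for $n,m\le L$ then has $\mu_V$-measure at least $1/2$. Letting $L\to\infty$, we see that every $V\in\mathcal X$ satisfies \eqref{hyp} on a set of measure at least $1/2$.

By \eqref{ball}, $\mom(T)$ is continuous in $V$. Baire's theorem thus reduces Theorem~\ref{opt} to the following lemma.

\begin{lemma}
Every $V\in\mathcal X_0$ is a pointwise limit of potentials $V'\in\mathcal X_0$ for which $\mom(T)<T^{\beta_0+\eta}$ at times $T=T(V')\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: a periodic background.} Choose a small $\theta>0$ and an open set $U$ with $\overline U\subset A(V)$ and $\mu_V(U)>\frac12+2\theta$. Let $q$ be large and odd, and let $0\le\ell=O(\log q)$. Let $V^q$ be the even $q$-periodic potential with $V^q(0)=0$ that agrees with $V$ on $[1,q/2]$, except that it equals $\lambda$ on the $2\ell$ sites nearest to $q/2$. Write $M(z)=T(q,0;z)$ and $D=\operatorname{tr}M=2\cos\kappa$. Let $\mu^q$ be the spectral measure of $V^q$ on $\N$.

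For the whole-line operator, $D(H)$ is the sum of the shifts by $q$ and $-q$ (see \cite{dks}). The half-line operator is its restriction to odd sequences. Hence $D$ is distributed under $\mu^q$ like $2\cos\kappa$ with $\kappa$ uniform on $[0,\pi]$. For large $q$, the open set $U'=U\cap\{|D|<2\cos\theta\}$ therefore satisfies $\mu^q(U')>\frac12+\theta$.

If $|E|\le1$ and $|D(E)|\le2\cos(\theta/2)$, then
\begin{equation}\label{per}
\|T(n,m;E)\|\le C(\lambda+2)^{2\ell}\quad\text{for all }n,m,
\end{equation}
with $C$ depending only on $V$ and $\theta$. For $|n-m|\le q$ this follows by multiplying norms over a bounded number of pieces. It extends to all $n,m$ because $x_l=T(n+lq,m;E)$ satisfies $x_{l+1}+x_{l-1}=Dx_l$.

\smallskip
\emph{Step 2: the case $p\ge1+2\alpha$.} Fix a small $\delta>0$. Choose $\lambda$, depending only on $\alpha$ and $\delta$, so large that for all large $q$ there is an $\ell$ with
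$$
q^{\alpha-2\delta}\le(\lambda-4)^{2\ell}\le(\lambda+2)^{2\ell}\le q^{\alpha-\delta}.
$$
Put $T=q^{1+\alpha-4\delta}$. We claim that for $V^q$, every $z$ is stopped by $Cq\log q$.

Write $z=\zeta+\zeta^{-1}$ with $|\zeta|\ge1$. If $\log|\zeta|\ge q^{\delta-1}$, apply Lemma~\ref{stop} to the first long stretch of zeros. Otherwise $|z|\le3$, and $|\zeta^r+\zeta^{-r}|\le C$ for $r\le q^{1-\delta}$. Let $n_i$ be the right end of the $i$-th barrier $\lambda^{2\ell}$ centered in $q/2+q\Z$, and let $n_0=0$. Averaging \eqref{gordon} over these $r$ in the adjacent stretches of zeros shows that $\|\Phi\|^2\le Cq^{\delta-1}S(n_{i-1})$ at both ends of this barrier. Applying \eqref{flux} to the barrier, we get
$$
S(n_i)\le CT(\lambda-4)^{-2\ell}q^{\delta-1}S(n_{i-1})\le Cq^{-\delta}S(n_{i-1}).
$$
Iterating $\lceil\log q\rceil$ times proves the claim. Hence $\mom(T)\le C(q\log q)^p$, which is less than $T^{\beta_0+\eta}$ if $\delta$ is small and $q$ is large.

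Let $V'$ be $V^q$ set to zero beyond a very distant site. By continuity, the moment bound and $\mu_{V'}(U')>1/2$ hold for $V'$. Moreover, $U'\subset A(V')$: the inequalities with $\max(n,m)<q/3$ are inherited from $V$, and the others follow from \eqref{per}. This completes the first case.

\smallskip
\emph{Step 3: the potential for $2\alpha-1<p<1+2\alpha$.} Take $\ell=0$ and fix a large $q$. We first change $V^q(q-1)$ slightly, and periodically, so that
\begin{equation}\label{gen}
M_{21}\ne0\quad\text{on }\Sigma=\{E\in\R:|D(E)|\le2\}.
\end{equation}
This is possible. At a zero of $M_{21}=u(q,\cdot)$, the matrix $M$ is triangular with $M_{11}=-u(q-1,E)$. Such a zero lies in $\Sigma$ only if $u(q-1,E)=\pm1$. These finitely many $E$ do not depend on $V^q(q-1)$, and each is a zero of $M_{21}$ for just one value of $V^q(q-1)$.

If the change is small, then \eqref{per} persists with a doubled constant, $\mu^q(U')>1/2$, and $|D|<2\cos(\theta/2)$ on $\overline{U'}$. We call the resulting potential the background. From now on, constants may depend on it.

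By \eqref{gen} all gaps are open, so $D'\ne0$ on $\Sigma$. Let $\Omega=\{z:\operatorname{dist}(D(z),[-2,2])\le c_0\}$. Choose $c_0$ so small that on $\Omega$ we have $M_{21}\ne0$ and $|\sin\kappa|\le2$, and $D$ is bi-Lipschitz on each component. Fix $x>0$ with $x|M_{21}|\ge100$ on $\Omega$.

Let $K=mq$ with $m\to\infty$. Let $Z=\{E_j\}\subset\Sigma$ be the set of zeros of the polynomial $\sin(m\kappa)/\sin\kappa$, and let $s_j=|\sin\kappa(E_j)|>0$. At $E_j$ we have $M^m=\pm I$ and $\|M^l\|\le C/s_j$ for all $l$. Define two kinds of words.
\begin{itemize}
\item $\mathsf C_n$ is the background on $[1,nK]$, with $x$ added at the last site.
\item $\mathsf B_b$ is the background on $[1,K]$, with $1/b$ added at the first site and $b$ at the last, followed by one $0$.
\end{itemize}
Adding $y$ at the last site multiplies the matrix of a word on the left by $\left(\begin{smallmatrix}1&-y\\0&1\end{smallmatrix}\right)$. Adding it at the first site multiplies on the right by $\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$. At every $E_j$, the two words therefore have the matrices
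\begin{equation}\label{tri}
\pm\begin{pmatrix}1&-x\\0&1\end{pmatrix},\qquad\pm\begin{pmatrix}1/b&1+bE_j\\0&b\end{pmatrix}.
\end{equation}

Take $a<\alpha$ close to $\alpha$, and a small $\delta>0$. Define $T$ by $K^{p+1}=T^{p+1-2a}$. Put $r=\lceil\log^2K\rceil$, and choose $i_*$ with $K2^{i_*}\asymp T^{1+\delta}$. Let
$$
\widetilde V=\mathsf B_{K^a}\,\prod_{i=0}^{i_*}\big(\mathsf C_{2^i}^{\,2r}\,\mathsf B_{2^a}\big)\ \mathsf B_2\mathsf B_2\mathsf B_2\cdots .
$$
The factor with index $i$ ends at a site $L_i\asymp rK2^i$. Let $L_*=L_{i_*}$, and let $V'$ be $\widetilde V$ set to zero beyond $L_*$. The Dyson expansions for $V'$ and $\widetilde V$ agree in all orders below $L_*$, so their moments $\mom(T)$ differ by $o(1)$. Also, $V'$ approximates $V$ pointwise if $q$ and $K$ are large.

\smallskip
\emph{Step 4: solutions at $E_j$.} Now $\lesssim$ allows powers of $\log K$, and all estimates are uniform in $j$. Put $\rho(n)=1$ for $n\le K$, and $\rho(n)=(K2^i)^{-a}$ in the $i$-th factor, counting the sites $K+1$ and $L_*+1$ with the adjacent factor. For $K<n\le L_*+1$, $\rho(n)$ is comparable to $n^{-a}$ up to logarithms.

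By \eqref{tri}, the transfer matrix from $0$ to the start of a word in the $i$-th factor is upper triangular. Its diagonal is $\pm(\rho,1/\rho)$, and its corner entry is $O(\rho^{-1}\log^3K)$, since there are $O(\log^3K)$ words. So $u_j=u(\cdot,E_j)$ and the solution with initial vector $e_2$ are bounded by $C\rho/s_j$ and by $\lesssim1/(\rho s_j)$, respectively. As $\rho$ is nonincreasing, Lemma~\ref{volt} applies on $[1,L]$, for $L\le L_*+1$, with
\begin{equation}\label{fh}
f=C\rho/s_j,\qquad h\lesssim1/(\rho s_j),\qquad\tau\lesssim L/s_j^2 .
\end{equation}

Let $u_j^0$ be the Dirichlet solution of the background. Since $u_j^0(lq)=M_{21}\sin(l\kappa)/\sin\kappa$, we have $\|u_j^0\|_K^2\asymp K/s_j^2$. On $[1,K]$ we have $u_j-u_j^0=O(K^{-a}/s_j)$. The words $\mathsf B_2$ make $u_j$ decay exponentially for $\widetilde V$, and
\begin{equation}\label{tail}
\|u_j\|_{>L}^2\lesssim s_j^{-2}\sum_{L<n\le L_*}n^{-2a}\qquad(K\le L\le L_*/2).
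\end{equation}
For small $\delta$ we have $(1+\delta)(1-2a)<1-2a/(p+1)$. Hence, for some $c_1>0$,
\begin{equation}\label{norms}
\|u_j\|_{>K}\le K^{-4c_1}\|u_j\|,\qquad\|u_j\|^2=(1+o(1))\|u_j^0\|_K^2\asymp\|f\|_{L_*}^2 .
\end{equation}

\smallskip
\emph{Step 5: the moments.} We work with $\widetilde V$. If $z\notin\Omega$, then $z$ is stopped by $K$, by Lemma~\ref{stop} applied to the background. Let $z\in\Omega$ be not stopped by $L_i$, where $2^i\ge K^{2\delta}$. By the same lemma, the discriminants of $\mathsf C_1,\mathsf C_2,\dots,\mathsf C_{2^i}$ satisfy
$$
\Big|2\cos(nm\kappa)-xM_{21}\frac{\sin(nm\kappa)}{\sin\kappa}\Big|\le3,\qquad n=1,2,4,\dots,2^i .
$$
This excludes $\sin\kappa=0$. Using $|\cos|\le1+|\sin|$, it also gives $|\sin(nm\kappa)|\le|\sin\kappa|/10\le1/5$ for these $n$.

By the double angle formula, each doubling of $n$ multiplies $|\sin(nm\kappa)|$ by at least $1.9$. Hence $\prod_{l<i}|\cos(2^lm\kappa)|\ge c$, and so $|\sin m\kappa|\le C2^{-i}|\sin\kappa|$. Thus $\kappa$ lies within $C2^{-i}|\sin\kappa|/m$ of some $\kappa'\in\pi\Z/m$, and $|\sin\kappa'|\asymp|\sin\kappa|\ne0$. Since $D$ is bi-Lipschitz, we conclude that
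$$
|z-E_j|\le C2^{-i}s_j^2/K\quad\text{for some }E_j\in Z .
$$

Take $L=K^{1-\delta}2^i$. By \eqref{fh}, $|z-E_j|\tau\lesssim K^{-\delta}$. Lemma~\ref{volt} and \eqref{norms} then verify the hypothesis of Lemma~\ref{test}. As $Z$ has at most $K$ points, \eqref{tail} gives
$$
P(L_i,T)\lesssim K^{-1}\sum_{L<n\le L_*}n^{-2a}.
$$
Sum over $i$, using $p+1-2a>0$, and use \eqref{ball} beyond $L_*$. This yields
$$
\mom(T)\le T^{O(\delta)}\big(K^p+T^{p+1-2a}/K\big)=2\,T^{p(p+1-2a)/(p+1)+O(\delta)} .
$$
The right side is less than $T^{\beta_0+\eta}$ for suitable $a$ and $\delta$ and large $K$.

\smallskip
\emph{Step 6: $V'\in\mathcal X_0$.} On $Z'=Z\cap U'$ we have $s_j\ge c$. Let $Y$ be the set of energies within $\omega=K^{-c_1}/L_*$ of $Z'$. For $E\in Y$, Lemma~\ref{volt} and \eqref{fh} give $\|T(n,n';E)\|\lesssim\max(n,n')^a$ whenever $\max(n,n')\ge K$. The zeros beyond $L_*$ cost only a bounded factor. For $\max(n,n')<K$, the potential differs from the background only by $K^{-a}$ at the first site. There the required inequalities follow from $\overline U\subset A(V)$ and \eqref{per}, as in Step~2. Thus $Y\subset A(V')$ for large $K$.

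To estimate $\mu_{V'}(Y)$, let $H'$ be the operator with potential $V'$, and let $E_j\in Z'$. Multiply $u_j$ by a cutoff that falls linearly from $1$ at $L_*/2$ to $0$ at $L_*$, and call the result $g$. With $\nu=K^{-2c_1}/L_*$, \eqref{norms} gives $\|(H'-E_j)g\|=o(\nu)\|u_j\|$. Hence
$$
1=g(1)\le\|(H'-E_j+i\nu)g\|\,\|(H'-E_j-i\nu)^{-1}\delta_1\|
$$
implies
$$
\int\frac{\nu^2\,d\mu_{V'}(E)}{(E-E_j)^2+\nu^2}\ge\frac{1-o(1)}{\|u_j^0\|_K^2}.
$$
The points of $Z'$ are $c/K$-separated, and $\nu\ll\omega\ll1/K$. So the sum of these integrands over $Z'$ is at most $1+o(1)$ everywhere, and it is $o(1)$ off $Y$. Therefore
$$
\mu_{V'}(Y)\ge\sum_{E_j\in Z'}\|u_j^0\|_K^{-2}-o(1).
$$
The eigenvalues of the background restricted to $[1,K-1]$ are the zeros of $M_{21}\sin(m\kappa)/\sin\kappa$. By \eqref{gen}, the last sum is exactly the mass of $U'$ under the spectral measure of this restriction. These measures converge weakly to $\mu^q$ as $K\to\infty$. Since $U'$ is open and $\mu^q(U')>1/2$, we obtain $\mu_{V'}(A(V'))>1/2$ for large $K$.
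\end{proof}

This completes the proof of Theorem~\ref{opt}.

\section{Substitution, Prime, Hierarchical, and Sturmian Models}\label{seven}

Transfer matrix bounds for the following models are proved or quoted in \cite[Sections~4--6]{dst}, and in \cite{dt1} for the Thue-Morse model. Inserting them into Theorems~\ref{main} and~\ref{noav} gives the next result.

\begin{coro}
{\rm (a)} For the period doubling model and the prime model, $\beta^-(p)\ge(p-3)/2$ for every $p>0$. The same bound holds for $\beta_*(p)$ at $p=7,11,15,\dots$.\\[1mm]
{\rm (b)} For the hierarchical model with parameter $R$, Theorem~\ref{main}{\rm (c)} holds with $\alpha=\max\{1,\log_2R\}$.\\[1mm]
{\rm (c)} For the Thue-Morse model, $\beta_*(p)\ge p-1$ for every $p>0$. The same is true for every realization of the random dimer model whose two values differ by less than $2$.\\[1mm]
{\rm (d)} For a Sturmian potential whose frequency has bounded density, let $\alpha$ be the exponent in \cite[Section~6]{dst}. For every phase, $\beta^-(p)\ge p/(1+\alpha)$ when $p\ge1+2\alpha$, and
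$$
\lim_{p\to\infty}\frac{\beta_*(p)}{p}\ge\frac1{1+\alpha}.
$$
\end{coro}

The bound in (a) was $(p-5)/2$ in \cite{dst}. The first bound in (d) was proved in \cite{dt2} for bounded partial quotients and zero phase. Finally, Theorem~\ref{main}(c) and Theorem~\ref{noav} use only \eqref{hyp}, so their conclusions survive every perturbation of the potential that preserves \eqref{hyp}. Power-decaying perturbations are discussed in \cite[Section~3]{dst}.

\end{document}
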